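\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the self-similar Steiner tree]{On the minimality and uniqueness of the self-similar Steiner tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paolini and Stepanov that the planar
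self-similar binary tree with small ratio $\lambda$, rooted or universal, is the
essentially unique shortest connection of its endpoints. We place the branching
points in disjoint similar cells, solve a problem with three terminals in one
cell by the triangle inequality, and sum a geometric series. Neither existence
nor regularity of minimizers is used. The proof works for $\lambda\le 1/17$,
which includes the known ranges $\lambda<1/25$ and $\lambda<1/29$.
\end{abstract}

\maketitle

\section{Introduction}

Given a set $C$ in the plane, the Steiner problem asks to minimize the length
$\H^1(S)$ among all sets $S$ whose union with $C$ is connected. Even when there
is an obvious candidate, its minimality is usually hard to prove, because the
competitors may have any topology. This note concerns the infinite binary tree
whose edges meet at $120$ degrees and shrink from each generation to the next,
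with $C$ the set of its endpoints.

Paolini, Stepanov and Teplitskaya \cite{PaoSteTep15} proved that such a tree is
the unique minimizer if the ratios between consecutive generations form a
series with small sum. For a constant ratio $\lambda$ the leaves form a
self-similar set of positive dimension. In this case Cherkashin and Teplitskaya
\cite{CheTep23} obtained minimality of the rooted tree for $\lambda<1/300$, by
symmetrization. Paolini and Stepanov \cite{PaoSte23} then proved minimality and
uniqueness for the rooted tree when $\lambda<1/25$, and for the universal tree
when $\lambda<1/29$. The last two papers start from a minimizer supplied by the
existence and regularity theory of \cite{PaoSte13}, determine its shape near
the first branching point, and iterate. In \cite{PaoSte23} uniqueness comes
from showing that a displacement of the trunk would grow from one generation to
the next.

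Here we estimate an arbitrary competitor directly. We choose a slightly rounded
hexagon $D$ which contains its two images $D_+$ and $D_-$ under the similarities
generating the tree (Figure~\ref{fig:cell}). In the \emph{cell} between these
sets, every competitor has to join $D_+$, $D_-$ and the exterior of $D$. One
application of the triangle inequality shows that a certain tripod of the tree
is the only shortest way of doing so. The images of the cell under the
similarities are disjoint, so the estimates add up. Since each tripod is
determined within its own cell, uniqueness comes with the estimate.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
  \draw[shift={(2,0)},fill=black!7]
    (30:3.464)--(90:3.464)--(150:3.464)--(210:3.464)--(270:3.464)--(330:3.464)--cycle;
  \foreach \y in {0.866,-0.866}{
    \draw[shift={(0.5,\y)},fill=white]
      (30:0.204)--(90:0.204)--(150:0.204)--(210:0.204)--(270:0.204)--(330:0.204)--cycle;}
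  \draw[dashed] (-2.6,0)--(-1,0);
  \draw[very thick] (-1,0)--(0,0)--(60:0.824) (0,0)--(-60:0.824);
  \fill (2,0) circle (1.3pt);
  \node[right] at (2,0) {$c$};
  \node[below left] at (-1,0) {$t$};
  \node[right] at (0.05,0) {$1$};
  \node[above] at (-0.5,0) {$\tau$};
  \node[right] at (0.7,0.95) {$D_+$};
  \node[right] at (0.7,-0.95) {$D_-$};
  \node at (3.4,1.2) {$U$};
  \node at (-1.8,1.6) {$G$};
\end{tikzpicture}
\caption{The cell $U$ (shaded) and the tripod $\tau$, for $\lambda=1/17$.
The large hexagon is $D$ before rounding.}
\label{fig:cell}
\end{figure}

Several ingredients have earlier sources. Cutting a minimizer into pieces which
compete in auxiliary Steiner problems is an idea of \cite{CheTep23}, developed
in \cite{PaoSte23}. Both papers exclude connections without a branching point
by the inequality $\sqrt3>3/2$, as we do, and we treat the centre of the
universal tree by Viviani's theorem, following \cite{PaoSte23}. The identity
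\eqref{eq:identity} is a form of the Ptolemy argument behind Melzak's reduction
\cite{Mel61}, which is applied to infinite trees in \cite{ChePaoTep24}.
Hexagonal norms occur in calibrations of networks \cite{MarMas16,PluPoz22}, and
lower bounds from disjoint regions are known in combinatorial optimization as
moat packings \cite{JunPul95}. The contribution of this note is the
self-similar family of cells on which such a bound is exact and has a single
case of equality.

We now define the trees. Identify the plane with $\CC$, fix $0<\lambda<1/2$, and
put
\[
  \omega:=e^{i\pi/3},\qquad f_\pm(z):=1+\lambda\omega^{\pm1}z,\qquad
  \phi(z):=\omega^2z,\qquad L:=\frac1{1-2\lambda}.
\]
For a word $w=w_1\dots w_n$ in the letters $\pm$, of length $\abs w=n\ge0$, let
$f_w:=f_{w_1}\circ\dots\circ f_{w_n}$. The set of \emph{leaves} is the nonempty
compact set $A$ with $A=f_+(A)\cup f_-(A)$, and the \emph{edges} are the
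segments $f_w([0,1])$. The rooted tree, the universal tree and the leaves of the
latter are
\[
  \Sigma:=A\cup\bigcup_w f_w([0,1]),\qquad
  \Sigma_u:=\bigcup_{j=0}^2\phi^j(\Sigma),\qquad
  A_u:=\bigcup_{j=0}^2\phi^j(A).
\]
Theorem~\ref{th:main} identifies $\Sigma$ as the shortest connection of $A$ to
the origin, and also to the line $Y:=\{\re z=0\}$. Theorem~\ref{th:universal}
identifies $\Sigma_u$ as the shortest connection of $A_u$.

\section{Notation and preliminaries}

As in \cite{PaoSte23}, we write $S\in\St(C)$ if $S\cup C$ is connected, and
$S\in\M(C)$ if $S$ minimizes the Hausdorff (outer) measure $\H^1$ in $\St(C)$.
An arc with endpoints $p,q$ has length at least $\abs{p-q}$, with equality only
for the segment $[p,q]$.

A \emph{bridge} between disjoint closed sets $P$ and $Q$ is an arc from $P$ to
$Q$ which meets $P\cup Q$ only at its endpoints. Every arc from $P$ to $Q$
contains a bridge: stop at its first point in $Q$, and start from its last
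earlier point in $P$.

The set $A$ is the union of the $2^n$ sets $f_w(A)$ with $\abs w=n$. Their
diameters are $O(\lambda^n)$, so $\H^1(A)=0$. The edge $f_w([0,1])$ lies within
distance $O(\lambda^n)$ of $f_w(A)$. Hence $\Sigma$ is the closure of the
connected union of the edges, and every point outside $A$ has a neighbourhood
meeting only finitely many edges. Summing geometric series, we get
$\Sigma_u\subset\{\abs z<2\}$ and
\begin{equation}\label{eq:upper}
  \H^1(\Sigma)\le L,\qquad \H^1(\Sigma_u)\le 3L.
\end{equation}

\subsection{Preparatory results}

The only result we quote is the following classical property of connected sets
(see \cite[Lemma~3.12]{Fal85} and
\cite[Proposition~2.2 and Lemma~2.6]{PaoSte13}).

\begin{proposition}\label{prop:classical}
If $E\subset\CC$ is connected and $\H^1(E)<\infty$, then its closure is compact,
arcwise connected, and of the same length as $E$.
\end{proposition}

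The first lemma says that three sets which are far apart are best joined by a
tripod.

\begin{lemma}\label{lm:three}
Let $F_0,F_1,F_2\subset\CC$ be closed sets with union $F$. Suppose that
$\ell>0$ and $\tau\subset\CC$ satisfy:
\begin{itemize}
\item[(a)] $\dist(F_i,F_j)>\ell/2$ for $i\ne j$;
\item[(b)] $\sum_j\abs{z-p_j}\ge\ell$ for all $z\in\CC$ and $p_j\in F_j$, with
equality only if $\bigcup_j[z,p_j]=\tau$.
\end{itemize}
Then every arcwise connected set $K$ meeting all three sets has
$\H^1(K\setminus F)\ge\ell$, with equality only if $K\supset\tau$.
\end{lemma}

\begin{proof}
Take a bridge $\alpha\subset K$ from $F_0$ to $F_1\cup F_2$, ending, say, on
$F_1$. Then take a bridge $\beta\subset K$ from $F_2$ to
$F_0\cup F_1\cup\alpha$, ending at a point $z$. Apart from their endpoints, the
two arcs are disjoint and lie outside $F$. If $z\in F_0\cup F_1$, each of them
is longer than $\ell/2$ by (a). Otherwise $\alpha\cup\beta$ consists of three
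arcs from $z$ to points $p_j\in F_j$. By (b) their total length is at least
$\ell$, and it equals $\ell$ only if they are segments with union $\tau$.
\end{proof}

The second lemma is a routine passage from arcwise connected competitors to
arbitrary ones.

\begin{lemma}\label{lm:reduction}
Let $(C,\Gamma)$ be one of the pairs $(\{0\}\cup A,\Sigma)$,
$(Y\cup A,\Sigma)$, $(A_u,\Sigma_u)$. Suppose that for every compact arcwise
connected set $K\supset\Gamma\cap C$
\begin{equation}\label{eq:goal}
  \H^1(K\setminus C)\ge\H^1(\Gamma),
  \quad\text{with equality only if }K\supset\Gamma.
\end{equation}
Then $S\in\M(C)$ if and only if $S\cup C=\Gamma\cup C$ and $\H^1(S\cap C)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: minimality.} Since $Y$ has infinite length, we truncate by the
nearest point projection $\pi$ onto the strip $\{\abs{\im z}\le2\}$. This map is
$1$-Lipschitz, and $\pi(C)$ is a compact set of finite length with
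$\Gamma\cap C\subset\pi(C)\subset C$. Given $S\in\St(C)$ of finite length, let
$K$ be the closure of $\pi(S\cup C)$. Proposition~\ref{prop:classical} and
\eqref{eq:goal} give
\begin{equation}\label{eq:chain}
  \H^1(\Gamma)\le\H^1(K\setminus C)\le\H^1(K)-\H^1(\pi(C))\le\H^1(S).
\end{equation}
As $\Gamma\setminus C\in\St(C)$, the minimal length is
$\H^1(\Gamma)=\H^1(\Gamma\setminus C)$. The ``if'' part follows.

\emph{Step 2: no point can be added.} Let $S\in\M(C)$. Then $\H^1(S\cap C)=0$,
because $S\setminus C\in\St(C)$. Equality holds in \eqref{eq:chain}, so
$K\supset\Gamma$ and $\H^1(K\setminus(\Gamma\cup C))=0$. An arc of $K$ starting
outside the closed set $\Gamma\cup C$ would have positive length outside it.
Therefore $K\subset\Gamma\cup C$, and
$S\subset\pi^{-1}(\Gamma\cup C)=\Gamma\cup C$.

\emph{Step 3: no point can be removed.} Suppose that
$p\in\Gamma\setminus(S\cup C)$. A small closed disc centred at $p$ misses $C$
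and meets $\Gamma$ in a union of radii. Push the punctured disc radially onto
its boundary and fix all points outside it. This continuous map sends $S\cup C$
to a connected subset of $\Gamma\cup C$ which contains $C$ and misses the open
disc. Removing $C$ from it, we obtain a competitor shorter than $\Gamma$,
contrary to Step~1.
\end{proof}

\section{Main results}

From now on $\lambda\le1/17$. For $0\le\eps\le1$ consider the norm
\[
  \norm z:=(1-\eps)\max_{0\le k\le5}\re(\omega^kz)+\eps\abs z ,
\]
whose balls are regular hexagons when $\eps=0$. It satisfies
\[
  \norm{\omega z}=\norm{\bar z}=\norm z,\qquad
  \abs{\re z}\le\norm z\le\abs z\le\tfrac2{\sqrt3}\norm z .
\]
Given also a radius $R>0$, put
\begin{gather*}
  c:=L+\eps,\qquad t:=c-R,\qquad
  \ell:=(1-2\lambda)(R-\eps)=(1-2\lambda)(L-t),\\
  D:=\{\norm{z-c}\le R\},\qquad G:=\{\norm{z-c}\ge R\},\qquad D_\pm:=f_\pm(D).
\end{gather*}
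The parameter $\eps$ rounds the hexagon and shifts it to the right. It is
needed only for uniqueness.

\begin{lemma}\label{lm:distances}
One can choose $\eps>0$ and $R$ so that $0<t<1$ and
\begin{itemize}
\item[(i)] the sets $G$, $D_+$, $D_-$ have mutual distances greater than $\ell/2$;
\item[(ii)] the sets $D$, $\phi(D)$, $\phi^2(D)$ have mutual distances greater
than $3t/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $D_\pm$ is the $\norm\cdot$-ball with centre $f_\pm(c)$ and radius
$\lambda R$, so
\[
  \dist(G,D_\pm)\ge a:=(1-\lambda)R-\norm{c-f_+(c)}.
\]
Since $D$ lies in the Euclidean disc with centre $c$ and radius $2R/\sqrt3$,
\[
  \dist(D,\phi(D))\ge b:=\sqrt3\,c-\frac{4R}{\sqrt3},\qquad
  \dist(D_+,D_-)\ge\lambda b .
\]
Thus it suffices to arrange that
\begin{equation}\label{eq:strict}
  0<t<1,\qquad b>3t/2,\qquad \lambda b>\ell/2,\qquad a>\ell/2 .
\end{equation}
All these quantities are continuous in $(\eps,R)$. Let $s:=\lambda L\le1/15$, so
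that $L=1+2s$. For $\eps=0$ and $R=3s$ we have
\[
  t=1-s,\qquad \ell=3\lambda,\qquad
  b=\sqrt3\,(1-2s)\ge\frac{13\sqrt3}{15}>\frac32 ,
\]
the last inequality because $3\cdot26^2=2028>45^2$. So the first three
conditions in \eqref{eq:strict} hold. For $\eps=0$ and any $R$ we have
$\norm{c-f_+(c)}=s\norm{2-\omega}=3s/2$, whence $a-\ell/2=(R-3s)/2$.
All four conditions therefore hold for $\eps=0$ and some $R$ slightly larger
than $3s$. With this $R$ they persist for small $\eps>0$.
\end{proof}

Fix such $\eps$ and $R$. Since $\eps>0$, we have $\re z<\norm z$ for nonreal
$z$. Taking $z=c-q$, we see that
\begin{equation}\label{eq:left}
  \re q\ge t\quad\text{for all $q\in D$, with equality only for $q=t$.}
\end{equation}
Define the cell and its tripod by
\[
  U:=\CC\setminus(G\cup D_+\cup D_-),\qquad
  \tau:=[t,1]\cup f_+([0,t])\cup f_-([0,t]).
\]
Cutting each edge $f_w([0,1])$ at $f_w(t)$ gives
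\begin{equation}\label{eq:decomposition}
  \Sigma=A\cup[0,t]\cup\bigcup_wf_w(\tau).
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lm:cell}
For all $z\in\CC$, $p\in G$ and $p_\pm\in D_\pm$ one has
\[
  \abs{z-p}+\abs{z-p_+}+\abs{z-p_-}\ge\ell .
\]
Equality implies $z=1$, $p=t$ and $p_\pm=f_\pm(t)$, so that the three segments
form $\tau$.
\end{lemma}

\begin{proof}
Write $p_\pm=f_\pm(q_\pm)$ with $q_\pm\in D$. Since $\omega+\bar\omega=1$ and
$(1-2\lambda)c=1+(1-2\lambda)\eps$, we have the identity
\begin{equation}\label{eq:identity}
\begin{aligned}
  c-p={}&(z-p)+\bar\omega(p_+-z)+\omega(p_--z)\\
        &+\lambda(c-q_+)+\lambda(c-q_-)+(1-2\lambda)\eps .
\end{aligned}
\end{equation}
The triangle inequality for $\norm\cdot$ yields
\[
  R\le\norm{c-p}\le\abs{z-p}+\abs{z-p_+}+\abs{z-p_-}+2\lambda R+(1-2\lambda)\eps,
\]
which is the required estimate.

In the case of equality, $\norm{c-p}=\norm{c-q_\pm}=R$, and the triangle
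inequality is an equality for $\norm\cdot$, hence also for its Euclidean part.
The last of the six summands in \eqref{eq:identity} is real and positive, so all
six are real and nonnegative. It follows that $p=q_\pm=c-R=t$ and that $z$ is
real. Finally, $\bar\omega(p_+-z)=\bar\omega(1-z)+\lambda t$ is real, which
forces $z=1$.
\end{proof}

\begin{lemma}\label{lm:sum}
If an arcwise connected set $K$ contains $A$ and a point outside $D$, then
$\H^1(K\cap D)\ge L-t$, with equality only if
$K\supset\Sigma\setminus[0,t]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:distances}(i), $D_+$ and $D_-$ are disjoint subsets of $D$.
Hence $f_w(D)\subset D$ for all $w$. Also $A\subset D$, since every leaf is a
limit of points $f_w(c)$.

The open sets $f_w(U)\subset D$ are pairwise disjoint. Indeed, let $v$ be the
longest common prefix of two different words. Then their cells lie in two
different members of the disjoint family $f_v(U)$, $f_v(D_+)$, $f_v(D_-)$.

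For every $w$ the set $f_w^{-1}(K)$ contains $A$ and a point outside $D$, so it
meets $D_+$, $D_-$ and $G$. These three sets satisfy the hypotheses of
Lemma~\ref{lm:three}, by Lemmas~\ref{lm:distances}(i) and~\ref{lm:cell}. Thus
$\H^1(K\cap f_w(U))\ge\lambda^{\abs w}\ell$, with equality only if
$K\supset f_w(\tau)$. Summing over $w$, we get
\[
  \H^1(K\cap D)\ge\sum_{n\ge0}(2\lambda)^n\ell=L-t .
\]
The statement about equality follows from \eqref{eq:decomposition}.
\end{proof}

It remains to account for the length outside the hexagons.

\begin{theorem}[rooted tree]\label{th:main}
Let $0<\lambda\le1/17$. Then $S\in\M(\{0\}\cup A)$ if and only if
\[
  \Sigma\setminus(\{0\}\cup A)\subset S\subset\Sigma .
\]
The elements of $\M(Y\cup A)$ are exactly the unions of these sets with
$\H^1$-null subsets of $Y$.
\end{theorem}

\begin{proof}
Let $K\supset\{0\}\cup A$ be compact and arcwise connected. By \eqref{eq:left},
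$D$ is disjoint from $Y$, and a bridge in $K$ from $Y$ to $D$ has length at
least $t$, with equality only if it is $[0,t]$. Adding the estimate of
Lemma~\ref{lm:sum} and recalling \eqref{eq:upper}, we obtain
\[
  \H^1(K\setminus Y)\ge t+(L-t)\ge\H^1(\Sigma),
\]
with equality throughout only if $K\supset\Sigma$. As $\H^1(A)=0$, this proves
\eqref{eq:goal} for both $C=\{0\}\cup A$ and $C=Y\cup A$. Now apply
Lemma~\ref{lm:reduction}. For the second assertion note that
$\Sigma\cap Y=\{0\}$, because $\Sigma\setminus[0,1]$ lies within distance
$\lambda/(1-\lambda)<1$ of the point $1$.
\end{proof}

\begin{theorem}[universal tree]\label{th:universal}
Let $0<\lambda\le1/17$. Then $\M(A_u)$ consists exactly of the sets $S$ with
$S\cup A_u=\Sigma_u$.
\end{theorem}

\begin{proof}
Put $F_j:=\phi^j(D)$ for $j=0,1,2$. Let $z\in\CC$ and $p_j=\phi^j(q_j)$ with
$q_j\in D$. From $\sum_j\phi^{-j}(z)=0$ and \eqref{eq:left} we get
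\[
  \sum_j\abs{p_j-z}=\sum_j\abs{q_j-\phi^{-j}(z)}
  \ge\sum_j\re\bigl(q_j-\phi^{-j}(z)\bigr)=\sum_j\re q_j\ge3t .
\]
Equality requires that every $q_j$ be $t$ and every $\phi^{-j}(z)$ be real, so
that $z=0$. In view of Lemma~\ref{lm:distances}(ii), Lemma~\ref{lm:three}
applies to the sets $F_j$, with the length $3t$ and the tripod
$\bigcup_j\phi^j([0,t])$.

Let $K\supset A_u$ be compact and arcwise connected. Use Lemma~\ref{lm:three}
for its part outside the sets $F_j$, and Lemma~\ref{lm:sum}, applied to
$\phi^{-j}(K)$, for its part in $F_j$. This gives
\[
  \H^1(K\setminus A_u)=\H^1(K)\ge3t+3(L-t)\ge\H^1(\Sigma_u),
\]
with equality throughout only if $K\supset\Sigma_u$.
Lemma~\ref{lm:reduction} completes the proof.
\end{proof}

\begin{remark}
Theorems~\ref{th:main} and~\ref{th:universal} contain Theorems~3.6 and~3.7 of
\cite{PaoSte23}. The equality $\M(Y\cup A)=\M(\{0\}\cup A)$ stated there is to
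be read up to null subsets of $Y$, which can be added to any minimizer for
$Y\cup A$. The universality statement \cite[Theorem~3.8]{PaoSte23}, on subtrees
of $\Sigma_u$, has $\Sigma_u\in\M(A_u)$ as its hypothesis, and we have verified
this for all $\lambda\le1/17$. We do not claim that $1/17$ is sharp.
\end{remark}

\end{document}
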